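\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Open question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

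\title[Exact consensus times for $\ell^p$ relaxation]{Consensus time for
asynchronous $\ell^p$ relaxation: exact orders and the limits of slow profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10; Secondary 05C81, 35J92}
\keywords{asynchronous consensus, graph $p$-Laplacian, spectral profile, trees,
Lipschitz learning}

\begin{document}
\raggedbottom

\begin{abstract}
Let $\sT_p(G)$ be the worst-profile expected number of updates that
asynchronous $\ell^p$ relaxation needs to reach oscillation $1/2$ on a graph
with $n$ vertices. For $1<p<\infty$ we determine $\sT_p$ on all boxes and all
trees, up to constants depending only on $p$. On $[L]^d$ with $d,L\ge2$, its
order is $nd^{1/(p-1)}L^{p/(p-1)}$ for $p<2$ and $ndL^2\log d$ for $p\ge2$. On
a tree it is $n(T_G+\log n)$, where $T_G$ is Gan's recursive parameter. We
show that Gan's propagation lower bound holds without its maximum-degree
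factor if and only if $p<\infty$. For $p=\infty$, the consensus time is still
$nD^2$ up to logarithms on every graph of diameter $D$. Finally, for every
finite $p\ne2$, the universal consensus parameter proposed by Gan can be too
small by a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the asynchronous $\ell^p$ relaxation of Amir, Nazarov, and Peres
\cite{ANP}, a random vertex repeatedly replaces its value by the $p$-mean of
the values around it. They found the largest consensus time among $n$-vertex
graphs, up to logarithms. Gan \cite{Gan} then studied the consensus time of a
given graph. The bounds in \cite{Gan} match for expanders. On boxes they
differ by logarithmic factors, and on trees also by the maximum degree. That
paper ends with two questions. Can the degree be removed from its general
lower bound? Does a single parameter, in particular the one given by the
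slowest profile, govern consensus on every graph?

We close the gaps for boxes and trees, answer the first question for every
$p$, and disprove the candidate in the second.

\subsection{The dynamics and global notation}

Graphs $G=(V,E)$ are finite, simple and connected, with $n\ge2$ vertices,
maximum degree $\Delta$ and diameter $D$. For $1<p<\infty$, the $p$-mean
$m_p(y)$ of a vector is the minimizer of $x\mapsto\sum_i|x-y_i|^p$, and
$m_\infty(y)=(\max y+\min y)/2$. For a profile $f:V\to\R$, put
\[
 Sf(u)=m_p\bigl((f(v))_{v\sim u}\bigr),\qquad \osc f=\max f-\min f .
\]
One update picks a uniform vertex $u$ and replaces $f(u)$ by $Sf(u)$. Let
$\tau_p(\eps;f_0)$ count the updates until the oscillation is at most $\eps$.
The consensus time and Gan's unit-oscillation defect are
\[
 \sT_p(G)=\sup_{\|f_0\|_\infty\le1}\E\tau_p(1/2;f_0),\qquad
 \kappa_p(G)=\min_{\osc f=1}\|Sf-f\|_\infty .
\]
Unless stated otherwise, $c,C>0$ and the constants implicit in $\lesssim$,
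$\asymp$ and $O(\cdot)$ depend only on $p$.

\subsection{Boxes}

For the nearest-neighbor box $[L]^d=\{0,\dots,L-1\}^d$,
Theorem~\ref{thm:box} gives, uniformly in $d,L\ge2$,
\begin{equation}\label{eq:box}
 \sT_p([L]^d)\asymp
 \begin{cases}
  nd^{1/(p-1)}L^{p/(p-1)},&1<p<2,\\
  ndL^2\log d,&2\le p<\infty .
 \end{cases}
\end{equation}
For $p\ne2$, the bounds of \cite[Theorem~6.3]{Gan} differ by a factor of up to
$\log^2n$. The factor $\log d$ in \eqref{eq:box} appears in neither of them.

\subsection{Trees}

Root a tree at $r$. Put $w(v)=1$ if $v$ has no children, and otherwise let
$w(v)^{p-1}=\sum_z(w(z)+1)^{p-1}$, summed over the children $z$ of $v$. Let
$T_G(r)$ be the largest sum of $w$ along a path leaving $r$, with $r$ omitted,
and let $T_G=\min_rT_G(r)$. Theorem~\ref{thm:tree} shows that every tree
satisfies
\begin{equation}\label{eq:tree}
 \sT_p(G)\asymp n(T_G+\log n),\qquad 1<p<\infty .
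\end{equation}
In \cite[Section~7]{Gan} the lower bound has $T_G/\Delta$ in place of $T_G$.
The upper bound there is $nT_G\log n$, with a further factor
$(\log n)^{1/(p-1)}$ when $p<2$.

\subsection{Arbitrary graphs}

For $1<p<\infty$ and nonconstant $f_0$, Theorem~\ref{thm:propagation} gives
\begin{equation}\label{eq:Q1}
 \E\tau_p(\eps;f_0)\gtrsim\frac{n\osc f_0}{\|Sf_0-f_0\|_\infty},
 \qquad 0<\eps\le\tfrac12\osc f_0 .
\end{equation}
This is the inequality asked for in \cite[Question~9.1]{Gan}. Together with
the coupon-collector bound and Proposition~\ref{prop:kappa}, it yields
\begin{equation}\label{eq:kappa}
 n\bigl(\kappa_p^{-1}+\log n\bigr)\lesssim\sT_p(G)
 \lesssim n\kappa_p^{-b_p}\log n,\qquad
 b_p=\max\Bigl\{\frac1{p-1},\,2-\frac2p\Bigr\}.
\end{equation}
Question~9.2 of \cite{Gan} asks whether $n/\kappa_p$ always gives $\sT_p$ up
to logarithms, as it does for $p=2$. The answer is no for every other finite
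$p$. Theorem~\ref{thm:counter} produces arbitrarily large graphs with
\begin{equation}\label{eq:Q2}
 \sT_p(G)\ge n^{1+c}/\kappa_p(G).
\end{equation}
On these graphs, consensus is delayed by a long-lived oscillation that no
nearly stationary profile detects.

\subsection{The Lipschitz-learning endpoint}

Theorem~\ref{thm:inf-lower} and the upper bound of
\cite[Theorem~1.3]{ANP} give, on every graph,
\[
 nD^2/\log^2n\lesssim\sT_\infty(G)\lesssim nD^2\log n .
\]
The previous lower bound was $nD^2/\Delta$ \cite[Theorem~5.3]{Gan}. Some loss
is necessary. Theorem~\ref{thm:inf-counter} shows that
$\inf_G\sT_\infty(G)/(nD^2)=0$, and hence that \eqref{eq:Q1} fails for
$p=\infty$.

\subsection{Common framework and organization}

Two tools remove the losses for finite $p$. The first is an exponential
inequality for $p$-means whose constant does not depend on the degree. The
second is a nonlinear spectral-profile bound. Since the dynamics conserves no
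mean, we prove it for a modified process that is repeatedly truncated and
stays uniformly close to the original one.

Sections~\ref{sec:related} and~\ref{sec:prelim} contain background.
Sections~\ref{sec:upper} and~\ref{sec:lower} develop the two tools and treat
$p=\infty$. Boxes and trees follow in Sections~\ref{sec:boxes}
and~\ref{sec:trees}. Section~\ref{sec:counter} proves \eqref{eq:Q2}, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Related work}\label{sec:related}

The closest work is \cite{Gan}. The parameters $T_G$ and $\kappa_p$, the use
of one-site energy drops in a Poincar\'e comparison, and the slow profiles
quoted in Proposition~\ref{prop:gan} come from there. Energy-drop estimates
for this dynamics originate in \cite{ANP}. Gan, Peres, and Zuo \cite{GPZ}
treat the problem with frozen boundary values.

For $p=2$, Elboim, Peres, and Peretz \cite{EPP} relate consensus to the random
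walk on $G$. We use the backward-walk representation of that linear dynamics
on vertices of degree two. Theorem~\ref{thm:profile} is a nonlinear
counterpart of the mixing bound of Goel, Montenegro, and Tetali \cite{GMT},
and its truncations are in the spirit of De Giorgi's iteration. The linear
analogue of \eqref{eq:tree} is the comparison of Peres and Sousi \cite{PS}
between mixing on a tree and hitting a central vertex. The factor $\log d$ in
\eqref{eq:box} is likewise familiar for product Markov chains.

At $p=\infty$ we use comparison with cones \cite{CEG} and tug-of-war
\cite{PSSW}. One component of the construction in Section~\ref{sec:counter}
rests on the failure of subadditivity of nonlinear harmonic measure. This
phenomenon is due to Kaufman, Llorente, and Wu \cite{KLW} for null sets on
directed trees; see also \cite{LMW}. We prove the quantitative, undirected
form that we need.

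\section{Model, notation, and preliminaries}\label{sec:prelim}

From now on each vertex is updated at the rings of its own rate-one Poisson
clock, and $f_t$ is the profile at time $t$. Expected times are then divided
by $n$, so we write $\ct_p=\sT_p(G)/n$. The mean $m_p$ is monotone and
commutes with all affine maps of $\R$. Hence two processes with the same
clocks preserve order, and their uniform distance does not increase.

For $p<\infty$, put $a=p-1$, $\varphi(y)=|y|^a\sgn y$,
$\gamma=\max\{2/p,1/a\}$, and
\[
 \cE(f)=\sum_{\{u,v\}\in E}|f(u)-f(v)|^p,\qquad
 B_f(u)=\sum_{v\sim u}\varphi(f(u)-f(v)).
\]
Then
$\langle B_f,h\rangle=\sum_{\{u,v\}\in E}\varphi(f(u)-f(v))(h(u)-h(v))$, and
$Sf(u)\le x$ if and only if $\sum_{v\sim u}\varphi(x-f(v))\ge0$. We often use
the elementary estimate
\begin{equation}\label{eq:scalar}
 |\varphi(y+h)-\varphi(y)|\asymp|h|(|y|+|h|)^{p-2},
\end{equation}
whose right side is read as zero when $h=0$.

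Let $\cD(f)$ be the sum over $u$ of the energy lost by updating $u$, and let
$g=f-Sf$. Then $B_f(u)$ has the sign of $g(u)$, and
\begin{equation}\label{eq:drop}
\begin{gathered}
 |B_f(u)|\asymp\sum_{v\sim u}|g(u)|\bigl(|f(u)-f(v)|+|g(u)|\bigr)^{p-2},\\
 \cD(f)\asymp\sum_u|g(u)B_f(u)|.
\end{gathered}
\end{equation}
Both follow from \eqref{eq:scalar}. For the second, the loss at $u$ is
$p\int_0^{g(u)}\sum_v\varphi(Sf(u)+t-f(v))\,dt$. The integrand is monotone,
vanishes at $t=0$, and is comparable to $B_f(u)$ on the second half of the
range. Since $\cE(f_t)+\int_0^t\cD(f_s)\,ds$ is a martingale,
\begin{equation}\label{eq:hit}
 \cD(f_t)\ge A\text{ before a stopping time }\tau
 \quad\Longrightarrow\quad \E\tau\le\cE(f_0)/A .
\end{equation}

\begin{prop}[Gan \cite{Gan}]\label{prop:gan}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\ct_p\ge\frac14\log n$ for $1<p\le\infty$.
\item For $p<\infty$, $\ct_p\lesssim\Phi^\gamma\log n$, where $\Phi$ is the
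least constant such that $\min_x\sum_u\deg(u)|f(u)-x|^p\le\Phi\cE(f)$ for all
$f$.
\item $\kappa_p([L]^d)\lesssim d^{-1/a}L^{-p/a}$ for $1<p<2$ and $d,L\ge2$.
\item $\kappa_p(G)\le1/T_G$ for every tree and $1<p<\infty$.
\item $\kappa_\infty(G)\le\pi^2/(4D^2)$ for every graph.
\end{enumerate}
\end{prop}

Part (a) is in Section~5.1 of \cite{Gan}, and (b) combines its Theorems~4.2
and~4.4. The profiles for (c), (d) and (e) are given in the proofs of its
Theorems~6.3, 7.6 and~5.3.

\section{General upper-bound framework}\label{sec:upper}

In this section $1<p<\infty$.

\subsection{A nonlinear spectral profile}

Let $\vol A=\sum_{u\in A}\deg(u)$. For $r\ge1$ and $0<\delta\le1/2$, let
$\Psi_r(\delta)\ge0$ be the least constant such that
\[
 \sum_u\deg(u)|h(u)|^r\le\Psi_r(\delta)\sum_{\{u,v\}\in E}|h(u)-h(v)|^r
\]
whenever $\vol(\supp h)\le\delta\vol V$. It vanishes for $\delta<1/\vol V$.
Applying the definition to $|h|^{p/r}$ and using H\"older's inequality, as in
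Matou\v{s}ek's extrapolation \cite{Mat}, gives
\begin{equation}\label{eq:extrap}
 \Psi_p(\delta)\lesssim\Psi_r(\delta)^{p/r},\qquad 1\le r\le p .
\end{equation}
By the coarea formula, $\Psi_1(\delta)$ is the maximum of
$\vol A/|\partial A|$ over nonempty $A$ with $\vol A\le\delta\vol V$. Here
$\partial A$ is the edge boundary.

The next lemma extends the argument of \cite[Theorem~4.4]{Gan} to test
functions other than $f$.

\begin{lem}\label{lem:test}
Suppose $\langle B_f,h\rangle\ge\cE(f)/4>0$, and put
$N=\sum_u\deg(u)|h(u)|^p$. Then $\cD(f)\gtrsim\cE(f)(\cE(f)/N)^\gamma$.
\end{lem}

\begin{proof}
Write $\cE=\cE(f)$. H\"older's inequality gives
$\cE/4\le\cE^{a/p}\cE(h)^{1/p}$, so $\cE\lesssim N$. Split
$\sum_u|B_f(u)h(u)|$ according to whether $|f-Sf|\ge\theta|h|$ at $u$. By
\eqref{eq:drop} and H\"older's inequality,
\[
 \cE\lesssim\theta^{-1}\cD(f)+\theta^aN
 +\one_{\{p>2\}}\theta N^{2/p}\cE^{1-2/p}.
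\]
Take $\theta=c(\cE/N)^\gamma$ with $c$ small. Since $a\gamma\ge1$, the last two
terms are absorbed on the left.
\end{proof}

\begin{thm}[Profile upper bound]\label{thm:profile}
Every graph satisfies
\[
 \sT_p(G)\lesssim n\sum_{k\ge1}\Psi_p(2^{-k})^\gamma .
\]
\end{thm}

\begin{proof}
Put $\Psi=\Psi_p(1/2)$, $E_k=4^{-k}\vol V/\Psi$ and $\eps_k=2^{-k/p}$. Fix
$k_0=k_0(p)\ge1$ with $\sum_{k\ge k_0}\eps_k\le1/4$.

While $E_{k+1}<\cE(f_t)\le E_k$, Lemma~\ref{lem:test} with $h=f_t$ and
$N\le\vol V$ gives $\cD(f_t)\gtrsim E_k(4^k\Psi)^{-\gamma}$. Summing
\eqref{eq:hit} over all integers $k<k_0$, we see that the energy is at most
$E_{k_0}$ after expected time $O(\Psi^\gamma)$.

From then on we run a modified process with the same clocks, in stages
$k=k_0,k_0+1,\dots$. Its profile $f$ has $\cE(f)\le E_k$ throughout stage $k$.
Let $m$ be a median of $f$ for the measure $\vol$, and put
\[
 h=\sgn(f-m)\,(|f-m|-\eps_k)_+ .
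\]
Stage $k$ ends as soon as $\cE(h)\le E_{k+1}$. At that moment we replace $f$ by
$m+h$, which changes it by at most $\eps_k$.

The definition of $\Psi$, applied to $(f-m)_\pm$, gives
$\sum\deg|f-m|^p\le4^{-k}\vol V$. Hence $\vol(\supp h)\le2^{-k}\vol V$. Since
$h$ is a nondecreasing $1$-Lipschitz function of $f$, we have
$\cE(h)\le\cE(f)$. For the same reason, before the stage ends,
\[
 \langle B_f,h\rangle\ge\cE(h)>E_k/4\ge\cE(f)/4 .
\]
Lemma~\ref{lem:test} applies with $N\le\Psi_p(2^{-k})\cE(f)$. By
\eqref{eq:hit}, the stage has expected duration $O(\Psi_p(2^{-k})^\gamma)$.

Once $2^{-k}\vol V<1$ we have $h=0$, and the modified process becomes
constant. The original process is within $\sum\eps_k\le1/4$ of it, so its
oscillation is at most $1/2$.
\end{proof}

The sum has $O(\log n)$ nonzero terms. With \eqref{eq:extrap} for $r=1$, the
theorem therefore contains the expander bound of \cite{Gan}.

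\subsection{Comparison with the defect}

\begin{prop}\label{prop:kappa}
Every graph satisfies $\sT_p(G)\lesssim n\kappa_p^{-b_p}\log n$.
\end{prop}

\begin{proof}
Let $f$ be extremal for $\Phi$, normalized so that $\osc f=1$ and the optimal
$x$ is zero. Then $|f|\le1$, and the Euler--Lagrange equation is
$B_f(u)=\Phi^{-1}\deg(u)\varphi(f(u))$. By \eqref{eq:drop},
$|B_f(u)|\gtrsim\deg(u)|f(u)-Sf(u)|^{\max\{a,1\}}$. Thus
$\Phi\lesssim\kappa_p^{-\max\{a,1\}}$. Now use
Proposition~\ref{prop:gan}(b) and $\gamma\max\{a,1\}=b_p$.
\end{proof}

\section{Lower-bound mechanisms}\label{sec:lower}

\subsection{An exponential inequality}

\begin{lem}\label{lem:exp}
Let $1<p<\infty$. For every vector $y$ there is a probability vector $\pi$
such that, for all vectors $h$,
\[
 \exp\bigl(m_p(y+h)-m_p(y)\bigr)\le C_0\sum_i\pi_ie^{h_i},
 \qquad C_0=C_0(p).
\]
\end{lem}

\begin{proof}
Translate $y$ so that $m_p(y)=0$, and let $\pi$ be proportional to
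$\omega_i=(1+|y_i|)^{p-2}$. Translating $h$, we may also assume
$m_p(y+h)=0$. By \eqref{eq:scalar} and monotonicity, the increment
$\varphi(y_i+t)-\varphi(y_i)$ is at most $-c\omega_i$ for $t\le-1$, at most
$C\omega_i$ for $|t|\le1$, and at most $C\omega_it^{\max\{1,a\}}$ for $t\ge1$.
So it is always at most $\omega_i(Ce^t-c)$. At $t=h_i$ these increments sum to
zero, whence $\sum_i\pi_ie^{h_i}\ge c/C$.
\end{proof}

\begin{lem}[Barriers]\label{lem:barrier}
Let $1<p<\infty$ and $\psi>0$.
\begin{enumerate}[label=(\alph*)]
\item If $f_0\le g$ and $Sg\le g+\psi$, then for every vertex $u$,
\[
 \Pr\Bigl(\sup_{s\le t}f_s(u)\ge g(u)+x\Bigr)\le e^{Ct-x/\psi}.
\]
\item Suppose that a vertex $r$ is frozen at zero, that $f_0\le2$, and that
$g\ge0$ satisfies $Sg\le g-\psi$ off $r$. Then, for $t=C/\psi$, with
probability at least $0.9$ we have $f_t\le g+C\psi\log n$ on $V$.
\end{enumerate}
\end{lem}

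\begin{proof}
(a) Start a process $\bar f$ at $g$ and perform only those updates that raise a
value. By monotonicity, $f_s\le\bar f_t$ for $s\le t$. Put
$Z_u(t)=\E e^{(\bar f_t(u)-g(u))/\psi}$. Lemma~\ref{lem:exp} with
$y=(g(v)/\psi)_{v\sim u}$ gives deterministic weights, so
$Z_u'\le eC_0\max_vZ_v$. Thus $Z_u(t)\le e^{Ct}$, and Markov's inequality
applies.

(b) Fix $K\ge1$ with $C_0e^{-K}\le1/2$, and put
$Z_u(t)=\E e^{K(f_t(u)-g(u))/\psi}$. Then $Z_r\le1$, and the same argument
gives $Z_u'\le-Z_u+\frac12\max_vZ_v$ for $u\ne r$. Hence
$Z_u(t)\le1+e^{2K/\psi-t/2}$. Take $t=4K/\psi$ and use a union bound.
\end{proof}

\subsection{Degree-free propagation}

\begin{thm}\label{thm:propagation}
Let $1<p<\infty$ and $g^-\le f_0\le g^+$, where $Sg^-\ge g^--\psi$ and
$Sg^+\le g^++\psi$. If $R=\max g^--\min g^+>0$, then
\[
 \E\tau_p(R/2;f_0)\gtrsim nR/\psi .
\]
The choice $g^\pm=f_0$ gives \eqref{eq:Q1} and $\sT_p(G)\gtrsim n/\kappa_p(G)$.
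\end{thm}

\begin{proof}
Let $u$ minimize $g^+$ and let $v$ maximize $g^-$. If $R<16\psi$, it suffices
to note that one of $u,v$ must be updated, which takes mean time $1/2$.
Otherwise apply Lemma~\ref{lem:barrier}(a) to $f$ at $u$ and to $-f$ at $v$,
with $x=R/4$ and $t=R/(8C\psi)$. With probability at least $1-2e^{-2}$ we get
$f_t(v)-f_t(u)>R/2$.
\end{proof}

\subsection{The Lipschitz-learning endpoint}

\begin{thm}\label{thm:inf-lower}
Every graph satisfies $\sT_\infty(G)\gtrsim nD^2/\log^2n$.
\end{thm}

\begin{proof}
Let $k=\lceil11\log n\rceil$. By Proposition~\ref{prop:gan}(a) we may assume
$D\ge20k$. Fix a vertex $o$ and put $\rho=\dist(o,\cdot)$. We claim that
outside an event of probability $n^{-4}$, determined by the clocks,
\begin{equation}\label{eq:window}
 f_0\le\rho^2+M\quad\Longrightarrow\quad f_1\le\rho^2+M+22k^2 .
\end{equation}
Assign to each vertex $x$ a set of $k$ vertices within distance $k$ of $x$,
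chosen on a geodesic from $x$ to $o$ if $\rho(x)\ge k$. Except with
probability $n(1-e^{-1})^k\le n^{-4}$, each of these sets contains a vertex
that is not updated during $[0,1]$.

Let $M'\ge M$ be minimal with $f_t\le\rho^2+M'$ for all $t\le1$. Given $x$,
take such a vertex $u$ in its set, put $r=\rho(u)$, and consider the cone
\[
 g(y)=r^2+M+\dist(u,y)\Bigl(2r+2k+\frac{M'-M}{2k}\Bigr).
\]
It dominates $f_0$ on the ball of radius $2k$ about $u$. For $t\le1$ it
dominates $f_t$ at $u$ and at distance exactly $2k$ from $u$. Also $Sg\le g$
off $u$. Hence $f_t(x)\le g(x)$ for $t\le1$. Now $r+\dist(u,x)$ either equals
$\rho(x)$ or is at most $3k$, so
\[
 g(x)\le\rho(x)^2+M+11k^2+(M'-M)/2 .
\]
As $x$ is arbitrary, $M'-M\le22k^2$, proving \eqref{eq:window}.

Take $o,o'$ at distance $D$. Let $f_0=-1$ where $\rho<D/2$, and $f_0=1$
elsewhere. Then $(1+f_0)D^2/8\le\rho^2$ and
$(1-f_0)D^2/8\le\dist(o',\cdot)^2$. Apply \eqref{eq:window} to both, over
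$t=\lfloor D^2/(400k^2)\rfloor$ unit intervals. With probability at least
$1/2$ we obtain $f_t(o)\le-1/2$ and $f_t(o')\ge1/2$.
\end{proof}

\begin{thm}\label{thm:inf-counter}
We have $\inf_G\sT_\infty(G)/(nD^2)=0$. Consequently \eqref{eq:Q1} is false
for $p=\infty$.
\end{thm}

\begin{proof}
The second assertion follows from the first and
Proposition~\ref{prop:gan}(e). Fix $\eps>0$ and let $H\to\infty$. Take the
$H^2$-ary tree with its root at height $H$ and its leaves at height $1$. Join
all leaves to a vertex $o$ of height $0$, and attach
$\lceil e^{2\eps H^2}\rceil$ pendant vertices to $o$. Then $D\ge H$ and
$\log n\le3\eps H^2$. We show that $\ct_\infty\le C\eps H^2$.

By \cite[Lemma~2.3]{ANP}, after $V$ has been covered by updates $j<H$ times in
succession, all edge differences stay at most $\omega_j(1)$. Here
$\omega_0(i)=2\cdot\one_{\{i>0\}}$, $\omega_j(0)=0$, and
$\omega_{j+1}(i)=(\omega_j(i-1)+\omega_j(i+1))/2$. Since
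$\omega_j(1)\le Cj^{-1/2}$, edge differences stay below $1/20$ after expected
time $O(\log n)$. Consider any later time window of length $\eps H^2$. With
probability $1-o(1)$ some pendant vertex is not updated in it. Subtracting its
value, we have $|f_t(o)|\le1/20$ throughout the window. It suffices to show
that then $|f|\le1/4$ on the tree at the end of the window, outside an event
of probability $o(1)$.

\emph{A backward game.} Extend the clocks to all real times, and run a token
backward from the end of the window. At each vertex it waits for the preceding
ring and tosses a fair coin. On heads it moves to a neighbor of largest value.
On tails at time $t$ it moves down. If its height exceeds one, it chooses the
first child whose clock rings in every subinterval of $[t-1,t]$ of length
$1/k$, or the first child if there is none. The constant $k$ is fixed below.
For fixed clocks, the value at the token is a submartingale. So $f\le1/4$
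follows if, from every start, the token reaches $o$ within the window with
probability at least $0.9$ over the coins. The argument for $-f$ is the same.

A clock rings in every subinterval of length $1/k$ of a given interval
$[j,j+2]$ with probability $c_k>0$. There are $e^{O(H\log H)}$ tree vertices,
and each nonleaf has $H^2$ children. So with probability $1-o(1)$ the desired
child exists throughout the window. Assume this.

Let $(W_i)$ be the simple random walk of the coins, with heads counted as
$+1$. Put $N=KH^2$ and $m=KN/\sqrt k$. For a large absolute integer $K$, the
following hold with probability at least $0.95$:
\[
 \min_{i\le N}W_i\le-H,\qquad \max_{i\le N}W_i\le KH,
\]
and at most $m$ indices $i\le N$ have $i<k$ or $W_i=\max_{i-k\le j\le i}W_j$.
Fix such a coin sequence. Call a downward move on heads a \emph{deviation}.
The height after $i$ moves is the initial height, plus $W_i$, minus twice the
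number of deviations. So the token reaches $o$ within $N$ moves and makes at
most $KH$ deviations.

Call $i$ \emph{slow} if it is one of the $m$ indices above or if one of the
preceding $k$ moves is a deviation. There are at most $2m$ slow indices. If $i$
is not slow, the token entered its current vertex from above within the last
$k$ moves, and has since moved down only on tails. By induction each of these
at most $k$ waits is at most $1/k$. The waits at non-slow indices therefore
total at most $N/k$.

Now fix also the starting vertex and the list of deviations, with their indices
and children. There are $e^{O(H\log H)}$ choices, and they determine the slow
indices. The rule for tails looks only one time unit ahead. So, conditionally
on what has been revealed, every wait is dominated by $1+\mathrm{Exp}(1)$. The
slow waits total more than $8m$ with probability at most
$(2e^{1/2})^{2m}e^{-4m}\le e^{-m}$. Since $m$ has order $H^2$, the union over
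all choices has probability $o(1)$. By Markov's inequality, for all clocks
outside an event of probability $o(1)$, the coin sequences for which this
union occurs have probability at most $0.05$. It remains to choose $k$ so that
$N/k+8m<\eps H^2$.
\end{proof}

\section{Boxes}\label{sec:boxes}

\subsection{The profile of a box}

\begin{lem}\label{lem:box-profile}
On $[L]^d$ we have $\Psi_r(2^{-k})\lesssim dL^r/k$ for $1<r\le2$ and $k\ge1$.
Moreover, $\Psi_1(2^{-k})\lesssim L2^{-k/d}$ for $k>2d$.
\end{lem}

\begin{proof}
Degrees lie between $d$ and $2d$. So a set of volume at most $2^{-k}\vol V$
contains a fraction $\alpha\le2/(2^k+1)$ of the vertices. For the uniform
measure on $[L]$,
\[
 \Ent|h|^r\le\frac{\operatorname{Var}|h|^r}{\E|h|^r}
 \le2\osc(|h|^{r/2})^2\le2(\osc h)^r\le2L^{r-1}\sum_i|h(i+1)-h(i)|^r .
\]
Tensorization of entropy gives
$\Ent|h|^r\le2L^rn^{-1}\sum_E|h(u)-h(v)|^r$ on the box. If the support of $h$
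has density $\alpha$, Jensen's inequality gives
$\Ent|h|^r\ge\log(1/\alpha)\E|h|^r$. This proves the first bound.

Bollob\'as and Leader \cite{BL} proved that a set $A$ of density
$\alpha\le1/2$ satisfies
\[
 |\partial A|\ge\frac{|A|}L\min_{1\le j\le d}j\alpha^{-1/j}.
\]
For $k>2d$ we have $\alpha\le e^{-d}$, so the minimum is at $j=d$. The second
bound follows.
\end{proof}

\subsection{A logarithmic barrier}

\begin{lem}\label{lem:box-barrier}
Let $2\le p<\infty$ and $d,L\ge2$. There is $U\ge0$ on $[L]^d$ with
\[
 \max U\gtrsim\log d,\qquad SU\ge U-C/(dL^2),
\]
whose support is disjoint from its reflection in the center of the box.
\end{lem}

\begin{proof}
\emph{A one-dimensional profile.} Maximize $\sum h^2$ over functions on $[L]$
that have unit energy and are odd about the midpoint. Replacing increments by
their absolute values, we may take $h$ nondecreasing. After rescaling,
$\max h=1$ and $B_h=\lambda h$ for some $\lambda>0$.

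For $j\le L/2$, the $j$th increment $\delta_j$ from the right satisfies
$\delta_j^a=\lambda\sum_{i\ge L-j}h(i)$. Hence $h$ is concave on the right
half, and this sum lies between $j/2$ and $j$. All increments add up to $2$, so
$\lambda\asymp L^{-p}$ and $\delta_j\asymp L^{-1}(j/L)^{1/a}$. At distance $j$
from the nearest endpoint we thus have $1-|h|\asymp(j/L)^{p/a}$. Therefore
\begin{equation}\label{eq:e}
 e(i):=L^p\sum_{i'\sim i}|h(i')-h(i)|^p\asymp1-h(i)^2+L^{-p/a}.
\end{equation}

\emph{The barrier.} Put $X=\sum_jh(x_j)$ and $Y=\sum_jh(x_j)^2$. For a small
$\eta=\eta(p)\le1/4$ and a large $L_0=L_0(p)$, let
\[
 Z=X-P(Y),\qquad
 P(y)=\one_{\{L\ge L_0\}}\frac{(y-(1-\eta)d)_+^2}{2d}.
\]
The term $P$ penalizes points with few steep coordinates. Let $z_0=\eta d/2$
and $U=F(Z)$, where $F(0)=0$ and
\[
 F'(z)=\frac{z(1-z/z_0)}{d+z^2}\,\one_{\{0\le z\le z_0\}} .
\]
The support of $U$ lies in $\{X>0\}$, so it misses its reflection. At the top
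corner $Z\ge z_0$, so $\max U\ge\frac14\log(1+\eta^2d/16)\gtrsim\log d$.

Fix $x$. Put $\beta=P'(Y(x))\in[0,\eta]$ and $\ell=X-\beta Y$. The derivatives
$F'$ and $P'$ are bounded by one and $O(1/d)$-Lipschitz, while $X$ and $Y$
change by $O(1/L)$ along an edge. Taylor expansion at $x$ gives
\[
 U(x)-SU(x)=F'(Z(x))\bigl(\ell(x)-S\ell(x)\bigr)+O(1/(dL^2)).
\]
Since $zF'(z)\le1$, it suffices to prove that at $x$
\begin{equation}\label{eq:ell}
 \ell-S\ell\le CZ/(dL^2)\qquad\text{if }0<Z<z_0 .
\end{equation}

When a coordinate moves from $i$ to $i'$, the increment of $\ell$ is that of
$h$ multiplied by $1-\beta(h(i)+h(i'))\ge1/2$. Therefore
\begin{align*}
 B_\ell(x)&\le\sum_j\Bigl[\lambda h(x_j)(1-2\beta h(x_j))^a
   +C\beta L^{-p}e(x_j)\Bigr]\\
 &\le\lambda\Bigl[X-2\beta Y+C\beta\bigl(d-Y+dL^{-p/a}\bigr)\Bigr]
 \le\lambda(Z-\beta d).
\end{align*}
The second step uses $a\ge1$ and \eqref{eq:e}. For the last, note that
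$X=Z+\beta^2d/2$ and that $\beta>0$ forces $Y>(1-\eta)d$ and $L\ge L_0$. This
step fixes $\eta$ and $L_0$.

If $\beta\ge\eta/2$, then $B_\ell(x)\le0$ and \eqref{eq:ell} holds. Otherwise
$Y\le(1-\eta/2)d$ or $L<L_0$, and \eqref{eq:e} gives $\sum_je(x_j)\gtrsim d$.
As $e$ is bounded, $\ell$ changes by at least $c/L$ along at least $cd$ edges
at $x$. By \eqref{eq:drop}, $|B_\ell|\gtrsim dL^{2-p}|\ell-S\ell|$ at $x$.
Together with $B_\ell\le\lambda Z$, this proves \eqref{eq:ell}.
\end{proof}

\begin{thm}[Exact order on boxes]\label{thm:box}
The estimate \eqref{eq:box} holds for all $1<p<\infty$ and $d,L\ge2$.
\end{thm}

\begin{proof}
Use Lemma~\ref{lem:box-profile} and \eqref{eq:extrap} in
Theorem~\ref{thm:profile}. For $p<2$, the terms with $k\le2d$ total at most
$C(dL^p)^{1/a}\sum_kk^{-1/a}$, and this series converges. For $p\ge2$ they
total at most $CdL^2\sum_{k\le2d}1/k$. The remaining terms total
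$O(dL^{p\gamma})$, which is within the claimed bound in both cases.

For $p<2$, the lower bound follows from Theorem~\ref{thm:propagation} and
Proposition~\ref{prop:gan}(c). For $p\ge2$, let $U^*$ be the reflection of $U$.
Apply Theorem~\ref{thm:propagation} with $f_0=g^-=2U/\max U-1$ and
$g^+=1-2U^*/\max U$.
\end{proof}

\section{Trees}\label{sec:trees}

Fix $1<p<\infty$ and a root $r$ attaining $T_G$. Put $T=T_G+\log n$ and
$W=w(r)$, and let $H$ be the height of the tree. The weight $w$ grows by at
least one at each step toward the root, so $H(H+1)\le2T$. Write
$\nabla f(v)=f(v)-f(\operatorname{parent}v)$. Sums over $z$ run over the
children of the vertex under discussion.

We show that after time $O(T)$ the root becomes nearly stationary. The rest of
the tree then converges to the value at the root.

\subsection{Excess gradients}

For $y\in\R$ and $\theta\ge0$, define
\[
 \chi(y,\theta)=
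 \begin{cases}(y-\theta)_+^a,&a\ge1,\\ (y_+^a-\theta^a)_+,&a<1.\end{cases}
\]
Then $\chi(y,\theta)\gtrsim y^a$ for $y\ge2\theta$. Also, for $s\ge0$,
\begin{equation}\label{eq:shift}
 \chi(y+s,\theta+s)\le\chi(y,\theta).
\end{equation}
Finally, if $q\ge0$, $\varphi(y)\le q+\sum_i\varphi(y_i)$ and
$\theta^a\ge\sum_i\theta_i^a$, then
\begin{equation}\label{eq:subadd}
 \chi(y,\theta)\le q+\sum_i\chi(y_i,\theta_i).
\end{equation}
This is Minkowski's inequality for $a\ge1$, and is immediate for $a<1$.

Given $f$ and $s>0$, let $q(u)=|B_f(u)|$ if $|f(u)-Sf(u)|>s$, and $q(u)=0$
otherwise. Let $Q_v$ be the sum of $q$ over the subtree rooted at $v$, and
let $Q=Q_r$. By \eqref{eq:drop}, $Q\lesssim\cD(f)/s$.

\begin{lem}\label{lem:tree-energy}
If $\osc f\le2$, then for every $s>0$ and $v\ne r$,
\[
 |\nabla f(v)|\lesssim sw(v)+Q_v^{1/a},\qquad
 \cE(f)\lesssim Q+s^pW^aT .
\]
\end{lem}

\begin{proof}
Put $\theta_v=s(2w(v)+1)$, so that
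\begin{equation}\label{eq:theta}
 (\theta_u-s)^a\ge\sum_z(\theta_z+s)^a .
\end{equation}
Let $x(v)=\chi(\nabla f(v),\theta_v)$ for $v\ne r$, and $x(r)=0$. We claim that
$x(u)\le q(u)+\sum_zx(z)$. This is trivial at $r$. If $|f(u)-Sf(u)|\le s$, then
$\varphi(\nabla f(u)-s)\le\sum_z\varphi(\nabla f(z)+s)$, and
\eqref{eq:shift}--\eqref{eq:theta} give
\[
 x(u)\le\chi(\nabla f(u)-s,\theta_u-s)
 \le\sum_z\chi(\nabla f(z)+s,\theta_z+s)\le\sum_zx(z).
\]
Otherwise apply \eqref{eq:subadd} to
$\varphi(\nabla f(u))=B_f(u)+\sum_z\varphi(\nabla f(z))$.

The claim gives $x(v)\le Q_v$, and so the upper bound on $\nabla f(v)$. By
summation by parts it also gives
\[
 \sum_{v\ne r}x(v)\nabla f(v)
 =\sum_u(f(u)-\min f)\Bigl(x(u)-\sum_zx(z)\Bigr)\le2Q .
\]
Now $\nabla f(v)_+^p\lesssim x(v)\nabla f(v)+\theta_v^p$. Since
$w(u)^a\ge\sum_zw(z)^a$, induction shows that the sum of $w^p$ strictly below
$u$ is at most $w(u)^a$ times the largest sum of $w$ along a downward path
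strictly below $u$. Hence $\sum_{v\ne r}w(v)^p\le W^aT$. Repeating the argument
for $-f$ completes the proof.
\end{proof}

\subsection{Holding the root in place}

\begin{lem}\label{lem:pin}
Let $0<\eps'\le\eps\le1$ and $s=\eps/T$. There is
$\delta=\delta(p,\eps,\eps')>0$ with the following property. If $\osc f\le2$,
$f(r)=0$ and $Q\le(\delta W/T)^a$, then some $g\ge f$ satisfies
$g(r)\le C\eps$ and $Sg\le g+\eps'/T$ on $V$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the subtree consisting of $r$ and all $v$ with
$Q_v>(\eps/H)^a$. For $v\in\mathcal T$, let $\beta_v$ be the sum of
$(w(u)+1)^a$ over the descendants $u\notin\mathcal T$ of $v$ whose parent is
in $\mathcal T$. Then $\beta_v\le w(v)^a$.

We first show that $\beta_r\gtrsim W^a$. If $\mathcal T=\{r\}$, then
$\beta_r=W^a$. Otherwise let $h_v$ and $\ell_v$ be the height and the number
of leaves of the part of $\mathcal T$ rooted at $v$. Put
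$\vartheta_v=(h_v+1)\ell_v^{1/a}$. Then
$\vartheta_v^a\ge\sum_{z\in\mathcal T}(\vartheta_z+1)^a$. Induction with
\eqref{eq:shift} and \eqref{eq:subadd} gives
$\chi(w(v),\vartheta_v)\le\beta_v$. The leaves of $\mathcal T$ have disjoint
subtrees, so $\ell_r\le Q(H/\eps)^a$. For small $\delta$,
\[
 \vartheta_r\le H(H+1)Q^{1/a}/\eps\le2\delta W/\eps\le W/2 ,
\]
and hence $\beta_r\gtrsim W^a$.

Put $\psi=\eps'/T$. For a large $K=K(p)$, prescribe the gradient of $g$ by
\[
 \nabla g(v)=-\psi w(v)\quad(v\notin\mathcal T),\qquad
 \varphi(\nabla g(v))=KQ_v-\psi^a\beta_v\quad(v\in\mathcal T\setminus\{r\}).
\]
The inequality $Sg(u)\le g(u)+\psi$ means
$\sum_z\varphi(\nabla g(z)-\psi)\le\varphi(\nabla g(u)+\psi)$, with right side
zero when $u=r$. Off $\mathcal T$ it follows from the recursion for $w$. On
$\mathcal T$ the left side is at most $KQ_u-\psi^a\beta_u$. This suffices for
$u\ne r$. For $u=r$ it is negative if $\delta$ is small.

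Finally we compare $g$ with $f$. On $\mathcal T\setminus\{r\}$,
\[
 \nabla g(v)\ge(KQ_v/2)^{1/a}-2\psi w(v),
\]
as one sees by comparing $KQ_v$ with $2(\psi w(v))^a$. Off $\mathcal T$ we have
$Q_v^{1/a}\le\eps/H$. For large $K$, Lemma~\ref{lem:tree-energy} therefore
gives
\[
 \nabla f(v)-\nabla g(v)\le C\eps\bigl(w(v)/T+1/H\bigr),\qquad v\ne r .
\]
The right side sums to at most $2C\eps$ along any path from $r$. Take
$g(r)=2C\eps$.
\end{proof}

\begin{thm}[Exact order on trees]\label{thm:tree}
For $1<p<\infty$, every tree satisfies $\sT_p(G)\asymp n(T_G+\log n)$.
\end{thm}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:propagation} and
Proposition~\ref{prop:gan}(a),(d).

Put $E_*=(W/T)^a$. Use $Q\lesssim\cD(f)/s$ in Lemma~\ref{lem:tree-energy}, and
choose $s$ so that the last term is absorbed. This gives
\[
 \cD(f)\gtrsim\frac{\cE(f)}T\Bigl(\frac{\cE(f)}{E_*}\Bigr)^{1/p}.
\]
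By \eqref{eq:hit}, the energy falls from $2^{j+1}E_*$ to $2^jE_*$ in expected
time $O(2^{-j/p}T)$. So it is at most $E_*$ after expected time $O(T)$.

Fix $\eps$ small, then $\eps'$ much smaller, both depending only on $p$. Take
$s$ and $\delta$ from Lemma~\ref{lem:pin}. As long as $Q>\delta^aE_*$, we have
$\cD(f)\gtrsim E_*/T$. So after a further expected time $O(T)$ the lemma
applies to both $f$ and $-f$, once we subtract $f(r)$. Restart time there. By
Lemma~\ref{lem:barrier}(a) and the choice of $\eps'$, with probability at least
$0.9$ we have $|f_t(r)|\le C\eps$ for all $t\le CT/\eps$.

Define $g$ by $g(r)=0$ and $\nabla g(v)=\theta_v$. Then $0\le g\le3\eps$, and
$Sg\le g-s$ off $r$ by \eqref{eq:theta}. Compare $\pm f_t-C\eps$ with processes
whose root is frozen at zero, and apply Lemma~\ref{lem:barrier}(b). Since
$s\log n\le\eps$, at time $CT/\eps$ we have $\osc f_t\le C\eps\le1/2$ with
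probability at least $0.7$. If this attempt fails, we repeat the argument. The
total expected time is $O(T)$.
\end{proof}

\section{The defect is not a universal parameter}\label{sec:counter}

\begin{thm}\label{thm:counter}
For every $p\in(1,\infty)\setminus\{2\}$ there are $c>0$ and arbitrarily large
graphs with $\sT_p(G)\ge n^{1+c}/\kappa_p(G)$.
\end{thm}

The graphs contain a vertex $z$ that pulls every other vertex to its own value
if it stays still. This makes $\kappa_p$ large. From a suitable initial
profile, however, $z$ oscillates polynomially many times, and its pull is
switched off as long as it does so. We first reduce the problem to a
deterministic one. We then build three components and assemble them.

\subsection{Circuits}

A \emph{circuit} is a connected loopless multigraph with edge weights $w_e>0$,
each edge being declared \emph{soft} or \emph{stiff}. Its \emph{blocks} are the
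components formed by the stiff edges. Let $x,y,s$ be functions on the
vertices, with $x$ and $s$ constant on each block. The \emph{inflow} at $u$ is
\[
 I_u(x,y,s)=\sum_{e=uv\text{ soft}}w_e\varphi(x_v-x_u)
 +\sum_{e=uv\text{ stiff}}w_e\varphi(y_v-y_u-s_u).
\]
Here $x$ is a value, $s$ its velocity, and $y$ a small-scale correction inside
blocks. The inflow is odd in $(x,y,s)$ and nonincreasing in $s$.

\begin{lem}[From circuits to graphs]\label{lem:transfer}
Let $M$ be large, $0<\sigma\le1$ and $0<\Theta\le M$. Consider a circuit with
at most $M$ edges and weights in $[1/M,M]$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item There are a vertex $z$ and $x,y$ with $0=x_z\le x\le1$, $|y|\le M$, and
$I_u(x,y,-\sigma)\le-1/M$ for all $u\ne z$.
\item There are $x^\pm(\tau),y^\pm(\tau)$ for $0\le\tau\le\Theta$, with $x^\pm$
of class $C^1$ on blocks. These functions, and $\dot x^\pm$ on blocks, are
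bounded by $M$ and $M$-Lipschitz. At all vertices and times,
$\mp I_u(x^\pm,y^\pm,\dot x^\pm)\ge1/M$.
\item We have $x^-(0)+1/M\le x^+(0)$, $x^-(0)\le3/2$, $x^+(0)\ge-3/2$, and
$\max x^-(\Theta)-\min x^+(\Theta)\ge3/2$.
\end{enumerate}
Then some graph with $M\le n\le M^C$ satisfies
$\kappa_p\ct_p\gtrsim\sigma\Theta$.
\end{lem}

\begin{proof}
Let $\eta=M^{-A}$, with $A=A(p)$ so large that changing each argument of
$\varphi$ by $O(M\eta)$ changes $I_u$ by less than $1/M$. Put
$\ell=\lceil\eta^{-3}\rceil$. Replace each edge $e$ by $W_e$ internally
disjoint paths of length $\ell$, where
\[
 W_e=\lceil\ell w_e\rceil\ \text{ ($e$ soft)},\qquad
 W_e=\lceil\ell\eta^{-a}w_e\rceil\ \text{ ($e$ stiff)}.
\]
The result is a simple graph with $M\le n\le M^C$. We call the original
vertices \emph{hubs}. By homogeneity of $\varphi$, the rounding is a
perturbation of the permitted size. Inside a path, an update is the average of
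the two neighbors.

\emph{The defect.} Suppose $\|Sf-f\|_\infty\le\psi:=\sigma\eta/\ell^2$. At
position $i$ of a path, $f$ is within $\psi i(\ell-i)$ of the linear
interpolation of its end values. Using this at $i=1$, the inequality
$Sf(u)\ge f(u)-\psi$ gives
\[
 \sum_{e=uv}W_e\varphi(f(v)-f(u)+\sigma\eta)\ge0
\]
at every hub. At a hub maximizing $f-x-\eta y$, the same inequality holds with
$x+\eta y$ in place of $f$. Its left side is then $\ell$ times a permitted
perturbation of $I_u(x,y,-\sigma)$. By (a), this hub is $z$. So $f\le f(z)+2$
on hubs. The same holds for $-f$, hence $\osc f\le6$ and
$\kappa_p\ge\sigma\eta/(6\ell^2)$.

\emph{A random lower barrier.} Start from $(x^-(0)+x^+(0))/2$, truncated to
$[-2,2]$ and interpolated linearly along paths. Extend the clocks to negative
times. Extend $x^-$ affinely on blocks and constantly elsewhere, and extend
$y^-$ constantly. At hubs put
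\[
 g_t(u)=(x_u^-+\eta y_u^-)(\eta t/\ell^2).
\]
From a path vertex $i$ at time $t$, run a simple random walk backward in time,
stepping at the rings of its current vertex. Suppose it reaches a hub $h$ after
$k$ steps and time $\zeta$. Put $g_t(i)=\mathbf E\,g_{t-\zeta}(h)$, where
$\mathbf E$ averages over the steps only. Then $g$ obeys the update rule inside
the paths.

Given the steps, $\zeta$ is a sum of $k$ independent standard exponentials. By
Minkowski's inequality, the $L^r$ norm of $\mathbf E(\zeta-k)^2$ over the
clocks is at most $C_r\mathbf Ek$. Hence
\begin{equation}\label{eq:good}
 \mathbf E(\zeta-k)^2\le\ell^{1/3}\mathbf Ek
\end{equation}
except with probability $O_r(\ell^{-r/3})$, for every $r$. Hub clocks are
independent of path clocks. So with probability $1-o(1)$ as $M\to\infty$, the
following hold up to time $t_1=\Theta\ell^2/\eta$:
\begin{itemize}
\item \eqref{eq:good} holds at all path vertices at time zero;
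\item \eqref{eq:good} holds at all neighbors of a hub whenever that hub is
updated;
\item no hub waits longer than $\ell^{1/2}$ for an update.
\end{itemize}
On this event we show that $f_t\ge g_t$ for $0\le t\le t_1$.

At time zero, $\mathbf E\zeta\lesssim\ell^2$. Thus $g_0$ is within $O(M\eta)$
of the interpolation of $x^-(0)$, and $f_0\ge g_0+1/(4M)$. Now let a hub $u$ be
updated at time $t$, and let $i$ be its neighbor on a path to $v$. The walk
from $i$ ends at $v$ with probability $1/\ell$, and it has $\mathbf Ek=\ell-1$
and $\mathbf Ek^2\lesssim\ell^3$. By \eqref{eq:good},
$\mathbf E\zeta=\ell(1+O(\eta))$ and $\mathbf E\zeta^2\lesssim\ell^3$. Taylor
expansion in time gives
\[
 \ell\,(g_t(i)-g_t(u))=
 \begin{cases}
  x_v^--x_u^-+O(M\eta),&uv\text{ soft},\\
  \eta\bigl(y_v^--y_u^--\dot x_u^-+O(M\eta)\bigr),&uv\text{ stiff}.
 \end{cases}
\]
Before the next update of $u$, the value $g(u)$ changes by at most
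$2M\eta\ell^{-3/2}$. Adding this to $g_t(u)$ affects only the error terms. By
(b), the $p$-mean of the values $g_t(i)$ therefore dominates $g(u)$ until that
next update. Induction over updates proves $f_t\ge g_t$.

The same argument gives an upper barrier from $x^+$. By (c),
$\osc f_{t_1}>1$ with probability at least $1/2$. Starting from $f_0/2$, we
obtain $\ct_p\ge\Theta\ell^2/(2\eta)$.
\end{proof}

\subsection{Three components}

Let $R$ be a large integer and $\eps=R^{-4}$. A positive quantity is
\emph{polynomial} if it is at most $R^C$, and \emph{substantial} if it is at
least $R^{-C}$. Each component below has polynomially many edges, with weights
that are both polynomial and substantial. In this subsection, inflows count
only the edges of the component.

For $\xi=(\xi_0;\xi_1,\dots,\xi_r)$, let $\cl(\xi)$ be the point of the
interval $[\min_{j\ge1}\xi_j,\max_{j\ge1}\xi_j]$ nearest to $\xi_0$.

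\begin{lem}[Gates]\label{lem:gate}
Let $p\ne2$ and $1\le r\le R$. There is a component with soft edges, input
vertices $0,\dots,r$, and internal vertices, one of which is the output, with
the following property. Given input values $\xi\in[-2,2]^{r+1}$, the internal
values can be chosen so that the output equals $\cl(\xi)-\eps$ and every
internal inflow is substantial. They are polynomially bounded, $O(1)$-Lipschitz
in $\xi$, and at most $\max\xi$.
\end{lem}

\begin{proof}
For a function on the leaves $\{0,1,2\}^N$ of a ternary tree, let $\omega$ be
the root value obtained by giving each vertex the $p$-mean of its children.
Write $\omega(A)=\omega(\one_A)$. The functional $\omega$ is monotone. It is
multiplicative on products of nonnegative functions of successive groups of
letters.

\emph{Three small sets that cover the leaves.} Since $p\ne2$, the number
$m_0=m_p(1,0,0)=(1+2^{1/a})^{-1}$ differs from $1/3$. For one choice of sign,
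the functions $\phi_j=\pm(\one_{\{j\}}-m_0)$ on $\{0,1,2\}$ therefore sum to a
constant $3c_0>0$. Each has $p$-mean zero, so
$m_p(e^{\theta\phi_j})\le1+\theta^2$ for $0\le\theta\le1$. Every word $u$ of
length $B$ has $\sum_i\phi_j(u_i)\ge c_0B$ for some $j$. With $\theta=c_0/2$,
each of these three events has $\omega\le e^{-c_0^2B/4}$. So for some $B=B(p)$
the words of length $B$ split into classes $0,1,2$, each with $\omega\le1/100$.

\emph{Labels.} Let $N=\lceil C\log R\rceil$. A word of length $BN$ determines a
sequence of $N$ classes. A greedy choice gives
$t^1,\dots,t^r\in\{1,2\}^N$ with pairwise Hamming distances at least $N/4$. Put
$t^0=(0,\dots,0)$. Let $A_j$ be the set of words whose class sequence agrees
with $t^j$ in at least $N/12$ places. Applying $\omega$ to $2$ raised to the
number of agreements gives
\[
 \omega(A_j)\le1.01^N2^{-N/12}\le e^{-N/25}.
\]
For distinct $j,j'\ge1$, every word lies in $A_0\cup A_j\cup A_{j'}$: look at
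the places where $t^j$ and $t^{j'}$ differ. Label the words of $A_0$ by $0$.
Label any other word by the unique $j\ge1$ for which it is not in $A_j$, or by
$1$ if there is none. Words outside $A_0$ then have positive labels, and for
$j\ge1$, words outside $A_j$ have label $0$ or $j$.

The gate is the ternary tree of depth $BN$, with weight $\Lambda^i$ on the
edges from depth $i$ to depth $i+1$. Each leaf is identified with the input
named by its label, and the root is the output.

\emph{Barriers.} Fix $j$ and work in the tree before identification. Let $h(v)$
be $e^{-N/25}$ plus the iterated mean of $\one_{A_j}$ at $v$. For a small
$\theta=\theta(p)$, put $h'=h$ at the root, and
\[
 h'(v)=h(v)+\theta h'(\operatorname{parent}v),\qquad
 \rho_j(v)=(1+2\theta)^{BN-\operatorname{depth}v}\,h'(v).
\]
Then $\rho_j$ is substantial and polynomial, and $\rho_j\ge1$ on $A_j$. At the
root, $\rho_j\le2e^{-N/50}\le\eps/4$.

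The children of $v$ have $p$-mean at most
$\frac{1+\theta}{1+2\theta}\rho_j(v)$, so their values lie in
$[0,\rho_j(v)/m_0]$. By \eqref{eq:scalar}, their unweighted contribution to the
inflow of $\rho_j$ at $v$ is at most $-c\rho_j(v)^a$. The parent contributes at
most $C\rho_j(v)^a$. Hence, for large $\Lambda=\Lambda(p)$, the function
$-\rho_j$ has substantial inflow at every internal vertex. So does the maximum
\[
 \max\Bigl\{\min_{j\ge1}\xi_j-4\rho_0,\
 \max_{j\ge1}\bigl(\min\{\xi_0,\xi_j\}-4\rho_j\bigr)\Bigr\}.
\]
At each leaf this function is at most the input named by the label. At the
root it lies in $[\cl(\xi)-\eps,\cl(\xi)]$. Lower all internal values by the
constant that makes the output equal to $\cl(\xi)-\eps$.
\end{proof}

A \emph{line} of length $m=O(\log R)$ and rate $\nu\in[R^{-C},1]$ has an input
$u_0^+$ and blocks $\{u_j^-,u_j^+\}$ for $1\le j\le m$. The edge
$u_{j-1}^+u_j^-$ is soft, with weight $2^{-ja}$. The edge $u_j^-u_j^+$ is
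stiff, with weight $(2^{-j}/(4\nu))^a$.

\begin{lem}[Lines]\label{lem:line}
Let $x_0$ be the input value of a line, and let $x_j,s_j$ be the value and
velocity of block $j$, all polynomially bounded. Put $x_{m+1}=x_m$. If
\begin{equation}\label{eq:line}
 s_j\le2\nu(x_{j-1}-x_j)+\nu(x_{j+1}-x_j)-\eps,\qquad1\le j\le m,
\end{equation}
then all inflows in the blocks are substantial, for a correction $y$ that is
affine in $(x,s)$ with polynomially bounded coefficients.
\end{lem}

\begin{proof}
Let $\delta=\eps/(4\nu)$, $y(u_j^-)=0$ and
$y(u_j^+)=s_j+4\nu(x_j-x_{j-1}+\delta)$. After division by $2^{-ja}$, the inflow
at $u_j^-$ is $\varphi(t+\delta)-\varphi(t)$ with $t=x_j-x_{j-1}$. The inflow at
$u_j^+$ is at least the same expression with $t=(x_j-x_{j+1})/2$. Apply
\eqref{eq:scalar}.
\end{proof}

The last component follows a very weak input and yet withstands a very strong
load.

\begin{lem}[Latches]\label{lem:latch}
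Let $p\ne2$, let $\iota\le1$ be substantial, and let $J$ be polynomial. There is
a block with a distinguished output vertex, joined to an input vertex by soft
edges of total weight $\iota$, with the following properties. If the input
value exceeds the block value by at least $\eps$, then:
\begin{enumerate}[label=(\alph*)]
\item for a fixed correction $y$ and all $s\le2$, every inflow in the block is
substantial;
\item for another fixed $y$ and all $s\le-\eps$, the same holds, and the inflow
at the output is at least $J$.
\end{enumerate}
Both corrections are polynomially bounded.
\end{lem}

\begin{proof}
Take a stiff path $v_1,\dots,v_k$ with edge weights $w$. If $y(v_i)=t(i-1)^2$
and $s=t$, its edges give inflow zero at $v_i$ for $i<k$, and inflow
$-w\varphi((2k-2)t)$ at $v_k$.

Suppose $a>1$. Join every $v_i$ to the input with weight $\iota/k$, and let
$v_k$ be the output. Put $w=\iota\eps^a/(2^{a+2}k)$. For (a), take $y=0$. Each
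inflow is at least $\iota\eps^a/k-2^{a+1}w=\iota\eps^a/(2k)$. For (b), take
$y(v_i)=-\eps(i-1)^2$. Each inflow is at least $\iota\eps^a/k$, and at $v_k$ it
is at least $w(k\eps)^a\asymp\iota\eps^{2a}k^{a-1}$.

Suppose $a<1$. Join only $v_k$ to the input, with weight $\iota$, and put
$w=\iota\eps^a/(2(6k)^a)$. The output is a new vertex $o$, joined to every
$v_i$ by a stiff edge of weight $w'$. For (a), take $y(v_i)=3(i-1)^2$ and
$y(o)=-3$. Without the edges to $o$, the inflow is at least $cwk^{a-1}$ at
$v_i$ for $i<k$, and at least $\iota\eps^a/2$ at $v_k$. Each edge to $o$ costs
$v_i$ at most $w'(3k^2+5)^a$ and gives $o$ at least $w'$. So a sufficiently
small substantial $w'$ works. For (b), take $y(v_i)=0$ and $y(o)=-Y$, where
$w'Y^a=w\eps^a/2$. The inflow is at least $w\eps^a/2$ at each $v_i$. At $o$ it
is at least $kw\eps^a/2\asymp\iota\eps^{2a}k^{1-a}$.

In both cases a polynomial $k$ makes the output inflow exceed $J$.
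\end{proof}

\subsection{Assembly}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $b=R^2$, $K=(2R+1)b$ and $m=\lceil C\log R\rceil$. Take latches $P_k,N_k$
for $0\le k\le K$. Edges to a latch are attached at its output, unless they are
its input edges. The \emph{predecessor} $X'$ of a latch $X$ is the latch with
the same letter and index $\max\{k-1,0\}$. The circuit has eight layers.
\begin{enumerate}
\item Soft edges $P_kP_0$ and $N_kN_0$ of weight one, for $k\ge1$.
\item Gates $A_j$ with inputs $(P_0;N_{2jb},P_{(2j+1)b})$, for $1\le j\le R$.
\item A gate with inputs $(N_0;A_1,\dots,A_R)$. Its output is $z$.
\item A line with input $z$, length $3m$ and rate $\nu=3m/(2b)$.
\item For each latch $X$, a gate $C_X$ with inputs $(X';z,u_m^+,u_{2m}^+)$.
\item For each $X$, a line with input $C_X$, length one and rate $1/2$.
\item The latches themselves, with $J=3^aK+1$. The input of $X$ is the end of
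its line in layer 6.
\item A soft edge to $z$ from every other internal gate vertex.
\end{enumerate}
Each of the layers 2--6 and 8 is multiplied by a small factor, and layer 7 has
the small parameter $\iota$. We choose these at the end.

\emph{An ideal trajectory.} For $\tau\ge0$, put $N_0=-P_0=1+\eps$ and
\[
 P_k(\tau)=-N_k(\tau)=2\Pr(\operatorname{Poisson}(\tau)<k)-1,\qquad k\ge1 .
\]
Every latch then satisfies $|\dot X|\le2$ and $|\dot X-(X'-X)|\le\eps$. Give
each gate output the exact value of $\cl$, so that
\[
 z(\tau)=\max_j\min\{N_{2jb}(\tau),P_{(2j+1)b}(\tau)\}.
\]
Let $\tau\in[b,K]$ be at distance at least $b/100$ from the multiples of $b$.
By Poisson tail bounds, $z(\tau)=(-1)^{\lfloor\tau/b\rfloor}+O(e^{-cR})$.

On the long line, solve
$\dot u_j=2\nu(u_{j-1}-u_j)+\nu(u_{j+1}-u_j)$ with $u_0=z$,
$u_{3m+1}=u_{3m}$ and zero initial data. Then $u_j(\tau)=\E z(\tau-\zeta_j)$,
with $z=0$ at negative times. Here $\zeta_j$ is the time needed to reach $0$
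from $j$ by a walk on $\{0,\dots,3m\}$ with downward rate $2\nu$ and upward
rate $\nu$. By Chernoff's bound, $\zeta_m$ and $\zeta_{2m}$ are within $b/100$
of $2b/3$ and $4b/3$, except with probability $O(e^{-cm})$.

Restrict attention to $6b\le\tau\le2Rb$. The times $\tau$, $\tau-2b/3$ and
$\tau-4b/3$ are equally spaced modulo $2b$. So one lies in the middle two
thirds of a positive half-period of $z$, and one in the middle two thirds of a
negative half-period. The interval spanned by $z,u_m,u_{2m}$ therefore contains
$[-1+\eps,1-\eps]$. Hence $|C_X-X'|\le2\eps$, and
\begin{equation}\label{eq:loop}
 |\dot X-(C_X-X)|\le3\eps .
\end{equation}
Give the block in the short line of $X$ the ideal value $X$.

\emph{The moving barriers.} Define $x^-$ by subtracting from the ideal values
the amount $8\eps\tau$ and the following offset:
\[
\begin{array}{c|c|c|c|c}
 \text{short lines}&\text{latches}&A_j&z\text{ and the long line}&C_X\\ \hline
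 \eps&2\eps&3\eps&4\eps&5\eps
\end{array}
\]
Inside each gate, take the values from Lemma~\ref{lem:gate} for the ideal
inputs, translated to match the output. The offset of the output exceeds that
of every input by at least $\eps$, so the internal inflows remain substantial.
The long line satisfies \eqref{eq:line} because of the term $8\eps\tau$. The
short lines satisfy it by \eqref{eq:loop}.

Each latch input exceeds its block by $\eps$. For a latch whose ideal value is
nonincreasing, use Lemma~\ref{lem:latch}(b). Its output has inflow at least one
even after layer 1 is counted. For the other latches, namely $N_k$ with
$k\ge1$, use Lemma~\ref{lem:latch}(a). There layer 1 adds at least $\eps^a$ at
the output. So layers 1 and 7 together give inflow at least $\eps^a$ at every
latch output, whatever the value of $\iota$.

The same construction applies to the negative of the ideal trajectory, in which
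the latches $P_k$, $k\ge1$, are the increasing ones. Negating the result defines
$x^+$ and $y^+$. The offsets give $x^-+\eps\le x^+$ outside gates and at their
outputs. Within a gate, $x^--x^+$ cannot attain its maximum at an internal
vertex, because the two inflows there have strictly opposite signs. So the
inequality holds everywhere. Since $8\eps\tau\le16/R$, the latches $N_0$ and
$P_0$ give the last condition in Lemma~\ref{lem:transfer}(c). We shift time by
$6b$ and take $\Theta=(2R-6)b$.

\emph{The static barrier.} Let $\sigma=1/(40b)$. Put $x_z=0$, and $x=1$ on all
latches and on the other internal vertices of layers 2 and 3. Put $x=j/(30m)$
on block $j$ of the long line, and $x=1/2$ on the blocks of the short lines.
Inside each gate $C_X$, take the values given by Lemma~\ref{lem:gate} with signs
reversed, and truncate them above at one. The output is $1/15+\eps$, and
$0\le x\le1$ everywhere.

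On every line, $-x$ satisfies \eqref{eq:line} with velocity $\sigma$. On every
latch, Lemma~\ref{lem:latch}(a) applies to $-x$ with the same velocity. By
oddness, these components contribute substantially negative inflows at
velocity $-\sigma$. So does a gate $C_X$ at each of its internal vertices with
$x<1$. At a vertex with $x=1$, no soft edge contributes positively. If it is an
internal gate vertex, its edge in layer 8 gives the required strict inequality.

\emph{Choice of weights.} The values of all three barriers are polynomially
bounded, and the bounds do not depend on the small factors. Choose the factors
in the order of the layers. Each is taken so small that the total effect of its
layer on vertices of earlier layers is below one tenth of every margin obtained
so far. For layers 2, 3 and 5, these margins include the margin $\eps^a$ at
latch outputs. There are eight layers, so all factors can be substantial.

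Lemma~\ref{lem:transfer} now applies with a polynomial $M\ge R$. It gives a
graph with $R\le n\le R^C$ and $\kappa_p\ct_p\gtrsim\sigma\Theta\asymp R$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

For finite $p$, the consensus time of every box and every tree is now known up
to a constant, and slow profiles give lower bounds with no degree loss. For
$p\ne2$, slow profiles do not account for all slow consensus. The defect
determines $\sT_p/n$ up to a power and a logarithm by \eqref{eq:kappa}, but the
power cannot be one. Our counterexample rules out the candidate in
\cite[Question~9.2]{Gan}. It does not rule out other parameters.

\begin{question}
For finite $p\ne2$, what is the infimum of the exponents $b$ such that
$\sT_p(G)\le n\kappa_p(G)^{-b}(\log en)^{O(1)}$ on all graphs? Is $b=1$
admissible for bounded-degree graphs?
\end{question}

\begin{question}
The largest value of $nD^2/\sT_\infty(G)$ over $n$-vertex graphs is unbounded
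and is $O(\log^2n)$. What is its order?
\end{question}

\end{document}
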